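\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\B}{\overline B{}^{+}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\par\medskip\noindent\textit{#1}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\Large\textbf{Sharp local boundary estimates for elliptic equations arising in conformal geometry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Neumann problems for fully nonlinear equations of Yamabe type on manifolds with arbitrary boundary. For the $\sigma_k$ equation we prove a local $C^2$ estimate when the boundary is weakly $(k-1)$-convex in the new metric, and show that it fails near every point where this condition is violated. With no condition on the boundary we prove a local $C^{1,1/k}$ estimate, whose exponent is optimal.
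\end{abstract}

\section{Introduction}

Let $(M^n,g)$, $n\ge3$, be a smooth Riemannian manifold with boundary, with Schouten tensor
\[
A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}g\Big).
\]
We write $\nu$ for the inner unit normal of $\partial M$, $L$ for the second fundamental form, and $h_g=\tr L/(n-1)$. For $\tilde g=e^{-2u}g$ one has
\begin{equation}\label{conf}
A_{\tilde g}=\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g+A_g,\qquad e^uL_{\tilde g}=L+u_\nu g .
\end{equation}
Let $\sigma_k$ be the $k$-th elementary symmetric function and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We apply functions and cones to symmetric tensors through their eigenvalues with respect to $g$. The $k$-Yamabe problem with boundary \cite{V,LL2} asks for a metric $\tilde g$ of constant $\sigma_k$-curvature and constant mean curvature $\tilde h$, that is,
\begin{equation}\label{yam}
\left\{\begin{array}{ll}
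\sigma_k^{1/k}(A_{\tilde g})=e^{-2u},\quad A_{\tilde g}\in\Gamma_k&\text{in }M,\\
u_\nu=\tilde he^{-u}-h_g&\text{on }\partial M.
\end{array}\right.
\end{equation}

Interior estimates for (\ref{yam}) are proved in \cite{GW,LL1,Cn1}, and boundary gradient estimates in \cite{JLL,Li}. For umbilic boundaries and $\tilde h\ge0$, second derivative estimates were obtained under various further hypotheses by S.~Chen \cite{Cn2,Cn3}, Jin--Li--Li \cite{JLL} and Jin \cite{J}. Jiang and Trudinger \cite{JT1,JT2} replaced umbilicity, for Euclidean domains, by a uniform convexity condition, which for (\ref{yam}) reads $L_{\tilde g}\in\Gamma_{k-1}$. X.~Chen and Wei \cite{CW1} treated arbitrary boundaries when $k=2$ and $\tilde h\ge0$. For $\tilde h<0$ there are counterexamples to the $C^2$ estimate, due to Li and Nguyen \cite{LN1,LN2}; see also \cite{CW1}. Li and Nguyen asked whether a $C^{1,\alpha}$ estimate survives \cite[Question 3]{LN1}.

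In this paper we study these questions for the class of equations considered by He and Sheng \cite{HS}. We use Fermi coordinates $(x',x_n)$. Put $d=x_n$, and extend $\nu=\nabla d$ and $L=-\nabla^2d$ to the interior. For $r\le1$ let $\B_r=\{|x|\le r,\ x_n\ge0\}$ and $\Sigma_r=\B_r\cap\{x_n=0\}$. The problem is
\begin{equation}\label{main}
\left\{\begin{array}{ll}
F(W)=f(x,u),\quad W\in\Gamma&\text{in }\B_r,\\
u_\nu=\varphi(x,u)&\text{on }\Sigma_r,
\end{array}\right.
\end{equation}
where, for a constant $t\le1$,
\[
W=\nabla^2u+\frac{1-t}{n-2}(\Delta u)g+a(x)\,du\otimes du+b(x)|\nabla u|^2g+S .
\]
Here $a,b,f,\varphi$ and the symmetric tensor $S$ are smooth, $f>0$, and $\varphi$ is independent of $x_n$. The main theorem of \cite{HS} concerns a totally geodesic boundary, with $\varphi=0$, $S=A_g$, and constants $a,b$ such that $a\ge0$, $a+nb<0$ and $\frac{1-t}{n-2}a-b>0$.

We assume that $\Gamma$ is an open convex symmetric cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$. The function $F$ is smooth, symmetric and homogeneous of degree one on $\Gamma$, and

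(A1) $F>0$;\qquad (A2) $F$ is concave;\qquad (A3) $F_i=\partial F/\partial\lambda_i>0$.

\noindent We do not use the condition (A4) of \cite{HS}, which is $F_i\ge\varepsilon F/\sigma_1$. In one borderline case we need instead

(A4$^*$) for each $K\ge1$, $\lambda_n^3F_n/\sum_iF_i\to\infty$ as $\lambda_n\to\infty$, uniformly among $\lambda\in\Gamma$ with $\lambda_1,\dots,\lambda_{n-1}\le K$ and $F(\lambda)\ge1/K$.

Let $e=(1,\dots,1)$. The boundary enters through the vector $\kappa(x,z)\in\mathbb R^{n-1}$ of eigenvalues of $L-2b\varphi(x,z)g$ on $T_x\partial M$. We abbreviate $\kappa=\kappa(x,u(x))$. For (\ref{yam}), $e^u\kappa$ is the vector of principal curvatures of $\partial M$ in the metric $\tilde g$.

By \emph{the data} we mean $n,r,t,F,\Gamma$, the $C^3$ norms of $g$ and $g^{-1}$ in the coordinates, the $C^2$ norms of $a,b,S$, and a bound for $f,\varphi$ and their first and second derivatives at the points $(x,u(x))$, $x\in\B_r$.

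\begin{theorem}
Let $F$ satisfy (A1)--(A3), and let $u\in C^4(\B_r)$ solve (\ref{main}). Suppose that, for some $\delta>0$,
\begin{equation}\label{ab}
\operatorname{dist}\big((a+b,b,\dots,b),\partial\Gamma\big)\ge\delta ,
\end{equation}
and that $b\le-\delta$ if $t=1$. Then in $\B_{r/2}$
\begin{equation}\label{tan}
|\nabla u|\le C,\qquad \nabla^2u(\xi,\xi)\le C|\xi|^2\quad\text{for all }\xi\perp\nu .
\end{equation}
Moreover,
\begin{equation}\label{full}
\sup_{\B_{r/2}}\big(|\nabla^2u|+|\nabla u|^2\big)\le C
\end{equation}
in each of the following cases, where $\Lambda>0$ is a constant.

\noindent Case (a). $t<1$.

\noindent Case (b). $t=1$, and $(\kappa-\delta e,\Lambda)\in\overline\Gamma$ on $\Sigma_r$.

\noindent Case (c). $t=1$, (A4$^*$) holds, $f(x,u)\ge\delta$, and $(\kappa+se,\Lambda/s)\in\overline\Gamma$ on $\Sigma_r$ for all $0<s\le1$.

\noindent The constant $C$ depends only on the data, $\delta$ and $\Lambda$.
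\end{theorem}

Condition (\ref{ab}) follows from $a+nb\le-\sqrt n\,\delta$. Thus for $t<1$ Theorem 1 contains \cite[Theorem 1]{HS} and removes its restrictions on $\partial M$, $\varphi$ and $S$. See \cite{LZ,CW2} for related estimates with particular $a$ and $b$. Case (b) is a Riemannian version of the estimates in \cite{JT1,JT2}. The main new points are (\ref{tan}) and Case (c), which includes totally geodesic boundaries with $\varphi=0$.

For $t=1$, \cite[Theorem 1]{HS} is stated with (A4) and with no lower bound for $f$. Example 1 below shows that this statement needs correction. Neither (A4$^*$) nor $f\ge\delta$ can be omitted from Case (c), and the exponent $3$ in (A4$^*$) is sharp.

For the $\sigma_k$ equation we obtain a necessary and sufficient condition.

\begin{theorem}
Let $t=1$, $2\le k\le n$, $0\le l<k$ and $(F,\Gamma)=((\sigma_k/\sigma_l)^{1/(k-l)},\Gamma_k)$. Let $u\in C^4(\B_r)$ solve (\ref{main}), with $b\le-\delta<0$ and $f(x,u)\ge\delta$. If $\kappa\in\overline\Gamma_{k-1}$ on $\Sigma_r$, then (\ref{full}) holds, with $C$ depending only on the data and $\delta$.
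\end{theorem}

\begin{theorem}
Let $t=1$ and $2\le k\le n$. Suppose that $\kappa(0,z_0)\notin\overline\Gamma_{k-1}$ for some $z_0\in\mathbb R$. Then on a fixed half ball $\B_{r_0}$ there are smooth solutions $u_j$ of
\[
\sigma_k(W)=f(x,u)^k+\psi_j(x),\quad W\in\Gamma_k,\qquad u_\nu=\varphi(x,u)\ \text{ on }\Sigma_{r_0},
\]
with $u_j(0)=z_0$, $\|u_j\|_{C^1}\le C$ and $|\nabla^2u_j(0)|\to\infty$. Here $|\nabla^m\psi_j|\le C_mx_n$ for all $m\ge0$, uniformly in $j$. If $g,a,b,S,f,\varphi$ are real analytic in the coordinates, one can take $\psi_j=0$.
\end{theorem}

When convexity fails, the following regularity remains.

\begin{theorem}
Let $t=1$, $2\le k\le n$ and $(F,\Gamma)=(\sigma_k^{1/k},\Gamma_k)$. Let $u\in C^4(\B_r)$ solve (\ref{main}), with $b\le-\delta<0$ and $f(x,u)\ge\delta$. Then, with no condition on $\partial M$ or $\varphi$,
\[
\|\nabla u\|_{C^{1/k}(\B_{r/2})}\le C,
\]
where $C$ depends only on the data and $\delta$.
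\end{theorem}

This answers the question of Li and Nguyen for the $\sigma_k$-curvature. Example 2 shows that the exponent $1/k$ is optimal, and that for general $F$ there is no such estimate with any positive exponent.

We now describe the proofs. The interior gradient bound uses S.~Chen's quantity $\Delta u+a|\nabla u|^2$ \cite{Cn1,HS}. We treat tangential and normal second derivatives separately, as in \cite{LTU,JLL,JT1,CW1}. To make the tangential bound independent of $u_{\nu\nu}$, we differentiate along tangential fields that are Killing to first order at the maximum point. The third order errors then combine exactly with the concavity term. This adapts the use of infinitesimal rotations in \cite{CNS,ITW}. Theorem 3 comes from a partial Legendre transform, in which the limiting singular solution is smooth. Theorem 4 rests on a Jacobi inequality in the spirit of Shankar and Yuan \cite{SY}. We reach the sharp constant in it by adding a function of the tangential Hessian to the square root of the largest eigenvalue.

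Section 2 contains the basic computations. In Section 3 we apply the theorems to (\ref{yam}), and show that for $k\ge3$ this problem can have no solution. Theorems 1 and 2 are proved in Section 4, and Theorems 3 and 4 in Section 5.

\section{Preliminaries}

The first two lemmas are standard; see \cite{CNS,LT}. We write $(\lambda|i)$ for $\lambda$ with its $i$-th entry deleted. We set $\sigma_0=1$, and $\sigma_j=0$ if $j$ is negative or exceeds the number of variables.

\begin{lemma}
Assume (A1)--(A3). Then $F$ is a concave function of the matrix $W\in\Gamma$. If $W=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\le\dots\le\lambda_n$, then $F^{ij}=\partial F/\partial W_{ij}$ is diagonal with entries $F_1\ge\dots\ge F_n>0$. Moreover $F^{ij}W_{ij}=F(W)$, $\sum F_i\ge F(e)$, and $F^{ij}B_{ij}\ge0$ for all $B\in\overline\Gamma$.
\end{lemma}

\begin{lemma}
(a) $\Gamma_k$ is a component of $\{\sigma_k>0\}$. On it, $(\sigma_k/\sigma_l)^{1/(k-l)}$ satisfies (A1)--(A3) for $0\le l<k$, and
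\[
\sigma_k\le\sigma_1\,\sigma_{k-1}(\lambda|i),\qquad \sigma_{k+1}\le C\sigma_k^{1+1/k}.
\]
(b) Let $W'$ be the restriction of $W$ to a hyperplane. Then $W\in\Gamma_k$ if and only if $W'\in\Gamma_{k-1}$ and $\sigma_k(W)>0$.

\noindent(c) (Newton) $j\,\sigma_j\sigma_{j-2}\le(j-1)\sigma_{j-1}^2$ for all real vectors and all $j\ge1$.
\end{lemma}

We first remove the parameter $t$. Let $\gamma=\frac{1-t}{n-2}$ and $J(\lambda)=\lambda+\gamma\sigma_1(\lambda)e$. Then
\[
W=J\Big(\nabla^2u+a\,du\otimes du+\frac{b-\gamma a}{1+n\gamma}|\nabla u|^2g+J^{-1}S\Big).
\]
The pair $(F\circ J,J^{-1}\Gamma)$ satisfies (A1)--(A3), and (\ref{ab}) is preserved with a new $\delta$. Also $(F\circ J)_i=F_i+\gamma\sum F_j$. So we assume from now on that
\[
W=U+b|\nabla u|^2g,\qquad U=\nabla^2u+a\,du\otimes du+S,
\]
that (\ref{ab}) holds, and that, with $\TT=\sum F_i$, we are in one of two situations:
\[
\text{(I)}\quad b\le-\delta;\qquad\qquad\text{(II)}\quad F^{ij}\ge c\,\TT g^{ij}.
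\]
Situation (II) covers $t<1$. Here and below $c,C$ are positive constants with the dependence stated in the theorems.

Condition (\ref{ab}) is used only through
\begin{equation}\label{gh}
|\nabla u|^2\le C(1+|\nabla^2u|).
\end{equation}
To prove this, we may suppose $|\nabla^2u+S|<\frac\delta2|\nabla u|^2$. Then the eigenvalues of $W/|\nabla u|^2$ lie in $\Gamma$, at distance at least $\delta/2$ from $\partial\Gamma$. Hence $W-c|\nabla u|^2g\in\overline\Gamma$, and Lemma 1 gives $f\ge c|\nabla u|^2$.

Subscripts on $u$ denote covariant derivatives in an orthonormal frame. On functions and tensors define
\[
\LL=F^{ij}\nabla_i\nabla_j+2aF^{ij}u_i\nabla_j+2b\TT u_l\nabla_l .
\]
Put $|X|_F^2=F^{ij}X_iX_j$ for vectors, and $\QQ(X)=-F^{ij,pq}X_{ij}X_{pq}\ge0$ for symmetric matrices. Finally let
\[
\EE=F^{ij}u_{il}u_{jl},\qquad v=u_\nu-\varphi(x,u),\qquad G=|\nabla u-\varphi(x,u)\nu|^2 .
\]
Note that $|F^{ij}u_{jl}|\le\sqrt{\TT\EE}$.

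\begin{lemma}
Let $m=1+|\nabla u|$. For every unit vector $\xi$,
\begin{gather}
F^{ij}u_{ij}+a|\nabla u|_F^2+b|\nabla u|^2\TT=O(\TT),\qquad \LL u=-F^{ij}u_{ij}+O(\TT),\label{L0}\\
\LL v=-2F^{ij}u_{jl}L_{li}+O(m^2\TT),\qquad \LL G\ge\EE-Cm^3\TT,\label{L1}\\
(\LL U)(\xi,\xi)\ge\QQ(\nabla_\xi W)-2b|\nabla_\xi du|^2\TT-C(m|\nabla_\xi du|+m^3)\TT-C\sqrt{\TT\EE}.\label{L2}
\end{gather}
On $\Sigma_r$ we have $|u_{\xi\nu}|\le Cm$ for $\xi\perp\nu$, and $|G_\nu|\le C(1+G)$.
\end{lemma}

\head{Proof.} Both formulas in (\ref{L0}) follow from $F^{ij}W_{ij}=f$. Differentiating the equation once and commuting derivatives gives $\LL\,du=O(m^2\TT)$. By (\ref{L0}), $\LL(\varphi(x,u))$ and $\LL(\varphi(x,u)\nu)$ are also $O(m^2\TT)$. The product rule now gives (\ref{L1}).

Differentiating the equation twice gives
\[
F^{ij}W_{ij,\xi\xi}=\QQ(\nabla_\xi W)+f_zu_{\xi\xi}+O(m^2),
\]
where
\begin{align*}
W_{ij,\xi\xi}={}&u_{ij\xi\xi}+a(u_{i\xi\xi}u_j+u_iu_{j\xi\xi}+2u_{i\xi}u_{j\xi})\\
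&+2b(u_lu_{l\xi\xi}+|\nabla_\xi du|^2)g_{ij}+O(m|\nabla_\xi du|+m^2).
\end{align*}
By the Ricci identities, $u_{ij\xi\xi}-u_{\xi\xi ij}$ is $O(m)$ plus products of the curvature with $u_{l\xi}$, $u_{li}$ or $u_{lj}$. Therefore, up to the errors allowed in (\ref{L2}),
\[
(\LL\nabla^2u)(\xi,\xi)=\QQ(\nabla_\xi W)-2aF^{ij}u_{i\xi}u_{j\xi}-2b|\nabla_\xi du|^2\TT .
\]
Up to the same errors, $\LL(a\,du\otimes du+S)(\xi,\xi)=2aF^{ij}u_{i\xi}u_{j\xi}$. Adding the two proves (\ref{L2}).

On $\Sigma_r$, tangential differentiation of $v=0$ bounds $u_{\xi\nu}$. There the vector $\nabla u-\varphi\nu$ is tangential and $G_\nu=2\nabla^2u(\nu,\nabla u-\varphi\nu)$, which gives the last claim.\done

The next lemma is the key to the tangential estimate.

\begin{lemma}
Suppose $|\nabla u(x_0)|\le C$. Every unit vector $\xi\perp\nu$ at $x_0$ extends to a local vector field $\xi\perp\nu$ with the following properties at $x_0$: $|\nabla\xi|+|\nabla^2\xi|\le C$, the matrix $\Omega_{il}=\nabla_i\xi_l$ is skew-symmetric, and
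\begin{equation}\label{kill}
\begin{split}
\LL\big(U(\xi,\xi)\big)\ge{}&\QQ\big(\nabla_\xi W+[\Omega,W]\big)-2b|\nabla_\xi du|^2\TT\\
&-C(1+|\nabla_\xi du|)\TT-C\sqrt{\TT\EE}.
\end{split}
\end{equation}
\end{lemma}

\head{Proof.} Let $\theta=L\xi$, which is orthogonal to $\nu$, and let $\Omega_{il}=\theta_i\nu_l-\nu_i\theta_l$. Take a field $\hat\xi$, affine in the coordinates, with value $\xi$ and covariant derivative $\Omega$ at $x_0$. The function $\langle\hat\xi,\nu\rangle$ and its gradient vanish at $x_0$. So $\hat\xi-\langle\hat\xi,\nu\rangle\nu$ has the same value and derivative there. This is our extension.

Write $X=\nabla_\xi W$, and let $\simeq$ denote equality up to the errors allowed in (\ref{kill}). We have
\[
(\nabla_iU)(\xi,e_l)=X_{il}+au_\xi u_{il}+O(1+|\nabla_\xi du|).
\]
Both $F^{ij}u_{jl}$ and $F^{ij}W_{jl}$ are allowed errors. Hence
\begin{align*}
\LL\big(U(\xi,\xi)\big)-(\LL U)(\xi,\xi)
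&\simeq4F^{ij}\Omega_{jl}X_{li}+2F^{ij}\Omega_{il}W_{lp}\Omega_{jp}\\
&\simeq F^{ij}\big(2[\Omega,X]+[\Omega,[\Omega,W]]\big)_{ij}.
\end{align*}
Differentiate the identity $F(e^{s\Omega}(W+sX)e^{-s\Omega})=F(W+sX)$ twice at $s=0$. It shows that the last expression equals $\QQ(X+[\Omega,W])-\QQ(X)$. Now apply (\ref{L2}).\done

\section{Applications}

For (\ref{yam}) we have $a=1$ and $b=-\frac12$, and $\kappa(x,z)$ consists of the eigenvalues of $\mathring L+\tilde he^{-z}g$, where $\mathring L=L-h_gg$.

\begin{theorem}
Let $2\le k\le n$, and consider $C^4$ solutions of (\ref{yam}) in $\B_r$ with $|u|\le K$.

\noindent(i) They are uniformly bounded in $C^{1,1/k}(\B_{r/2})$.

\noindent(ii) They are uniformly bounded in $C^2(\B_{r/2})$ if $\tilde h\ge0$ and either $k=2$ or $\Sigma_r$ is umbilic.

\noindent Conversely, let $g$ and $\partial M$ be real analytic. Suppose that $\tilde h<0$, or that $k\ge3$ and $0$ is not an umbilic point. Then on some half ball about $0$ there is a sequence of solutions that is bounded in $C^1$ and satisfies $|\nabla^2u_j(0)|\to\infty$.
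\end{theorem}

\head{Proof.} Parts (i) and (ii) follow from Theorems 4 and 2. If $\tilde h<0$, then $\sigma_1(\kappa)<0$. If $\mathring L(0)\ne0$, then $\sigma_2(\kappa(0,z))\to-\frac12|\mathring L(0)|^2<0$ as $z\to\infty$. So Theorem 3 applies in both cases of the converse.\done

The case $k=2$ of (ii) is due to Chen and Wei \cite{CW1}. The converse shows that their theorem does not extend to any $k\ge3$.

Existence can fail as well. Li and Nguyen solved (\ref{yam}) for $\tilde h\ge0$ on compact locally conformally flat manifolds with umbilic boundary, when $A_g\in\Gamma_k$ and $h_g\ge0$. They asked whether umbilicity can be dropped \cite[Question 2]{LN1}. The following elementary argument shows that for $k\ge3$ it cannot.

\begin{theorem}
Let $3\le k\le n$ and $\tilde h\in\mathbb R$. Let $M$ be the closed $\rho$-neighborhood of a great sphere $S^{n-2}$ in the round sphere $(S^n,g)$. If $\rho$ is small, then $A_g\in\Gamma_n$ and $h_g>0$, but (\ref{yam}) has no solution in $C^2(M)$.
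\end{theorem}

\head{Proof.} We have $A_g=g/2$. The principal curvatures are $\cot\rho$, once, and $-\tan\rho$, $n-2$ times. So $h_g-1\ge c/\rho$ for small $\rho$. Suppose that $u$ is a solution. Let $x_0$ be a maximum point of $u|_{\partial M}$, and let $p=u_\nu(x_0)$. On the $(n-2)$-plane belonging to $-\tan\rho$ at $x_0$,
\[
A_{\tilde g}\le\Big(p\tan\rho+\frac{1-p^2}2\Big)g .
\]
By Lemma 2(b), used twice, the trace of $A_{\tilde g}$ on this plane is positive. Thus $p>-1$. The boundary condition then gives $\tilde h>0$, and
\begin{equation}\label{tube}
\tilde he^{-u}\ge c/\rho,\qquad u_\nu>-1\qquad\text{on all of }\partial M .
\end{equation}

In $\mathbb R^{n+1}$ write $M=\{\omega\le\sin^2\rho\}\cap S^n$, where $\omega=x_1^2+x_2^2$. Then $\nabla^2\omega=2(dx_1^2+dx_2^2)-2\omega g$, and $\omega_\nu=-\sin2\rho$ on $\partial M$. By (\ref{tube}), $u-\omega/\sin2\rho$ attains its maximum at an interior point $y$. There $|\nabla u|\le1$, and
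\[
A_{\tilde g}\le g+\frac{2}{\sin2\rho}(dx_1^2+dx_2^2).
\]
The last tensor has rank at most two, so $e^{-2ku(y)}\le C\rho^{-2}$.

On the other hand, $\tr A_{\tilde g}>0$ gives $\Delta u\ge-n/2$, and $\Delta\omega\ge2$ for small $\rho$. So $u+n\omega$ is subharmonic, and $u(y)\le u(x_0)+n$. With (\ref{tube}) we get $\tilde h\ge c\rho^{1/k-1}$, which is false for small $\rho$.\done

\section{Proof of Theorems 1 and 2}

Let $r_j=(1-j/10)r$ for $j=1,2,3$. On a coordinate ball or half ball with center $y$ and radius $\rho$ we use the cutoff $\eta=1-|x-y|^2/\rho^2$. If $y\in\Sigma_r$, then $\eta_\nu=0$ on $\Sigma_r$.

\head{Proof of Theorem 1.}

\head{Step 1. The gradient.} Let $y\in\Sigma_r$ and $\B_\rho(y)\subset\B_r$. On this half ball put
\[
\omega=1+\operatorname{osc}u,\qquad \phi(z)=\epsilon(z-\min u)^2/\omega^2,\qquad H=\log G+2\log\eta+pd+\phi(u),
\]
where $0\le\epsilon\le\frac12$. At a maximum point of $H$ we may assume that $\rho\eta|\nabla u|$ is large, so that $\frac12\le G/|\nabla u|^2\le2$. Fix $p$ large. By Lemma 3 this point is interior, since otherwise $H_\nu>0$. There $\nabla\log G=-\phi'\nabla u+O(1/\rho\eta)$. So $\LL H\le0$, (\ref{L0}) and (\ref{L1}) give
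\begin{equation}\label{grad}
\frac{C|\nabla u|}{\rho\eta}\TT\ge\frac{\EE}{2|\nabla u|^2}-\phi'F^{ij}u_{ij}+(\phi''-2\phi'^2)|\nabla u|_F^2 .
\end{equation}
In situation (II), take $\epsilon=0$. By (\ref{gh}), $\EE\ge c|\nabla u|^4\TT$, and the gradient estimate follows.

In situation (I), put $X=F^{ij}u_{ij}/(|\nabla u|^2\TT)$ and $Y=|\nabla u|_F^2/(|\nabla u|^2\TT)\in[0,1]$. By (\ref{L0}), $X+aY\ge\delta/2$, so $\frac14X^2+Y\ge c_0>0$. We have $\TT\EE\ge(F^{ij}u_{ij})^2$, $\phi''\le1$ and $\phi'^2\le2\epsilon\phi''$. Thus (\ref{grad}) yields
\[
\frac C{\rho\eta|\nabla u|}\ge\frac14X^2+\phi''Y-3\phi'^2\ge(c_0-6\epsilon)\frac{2\epsilon}{\omega^2}.
\]
Fixing $\epsilon>0$ small, we conclude that
\begin{equation}\label{osc}
\rho|\nabla u|\le C\omega^2\quad\text{in }\B_{\rho/2}(y).
\end{equation}

To bound $\omega$ we use an interior estimate. Let $K=\tr U$. From $\tr W>0$ and (\ref{gh}),
\[
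n\delta|\nabla u|^2<K\le C(1+|\nabla^2u|).
\]
Summing (\ref{L2}) over an orthonormal basis and using (\ref{gh}), we get $\LL K\ge(cK^2-C)\TT$. Consider a full ball of radius $\rho$ contained in $\B_r$. At a maximum point of $\eta^2K$,
\[
cK^2-C\le CK\Big(\frac1{(\rho\eta)^2}+\frac{\sqrt K}{\rho\eta}\Big).
\]
Hence $|\nabla u|\le C/\rho$ at the center of such a ball.

Now let $A=\max(r-|x|)|\nabla u|$ be attained at $\bar x$, and put $\rho=(r-|\bar x|)/8$. If $\bar x_n\ge\rho/2$, the interior estimate gives $A\le C$. Otherwise take $y=(\bar x',0)$. On $\B_\rho(y)$ we have $|\nabla u|\le\min\{A/\rho,C/x_n\}$. Integrating along segments that end at $(\bar x',\rho)$ gives $\omega\le C\log(2+A)$. By (\ref{osc}), $A\le C\log^2(2+A)$. So $A\le C$, and $|\nabla u|\le C$ in $\B_{r_1}$.

\head{Step 2. The tangential second derivatives.} In either situation we can fix $\beta\ge1$ such that, for all unit vectors $\xi$,
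\begin{equation}\label{beta}
\tfrac\beta4\EE-2b|\nabla_\xi du|^2\TT\ge c|\nabla_\xi du|^2\TT .
\end{equation}
Let $T=U+vL$, and let $\Theta$ be the largest eigenvalue of the restriction of $T$ to $\nu^\perp$. On $\B_{r_1}$ consider
\[
H=\eta^2e^{pd}(\Theta+\beta G).
\]
Let $x_0$ be a maximum point, and let $\xi\perp\nu$ be a unit eigenvector for $\Theta(x_0)$. We may assume $\Theta(x_0)\ge1$.

Suppose that $x_0\in\Sigma_r$. Since $v=0$ on $\Sigma_r$,
\[
-L(\xi,\xi)v_\nu=\nabla^2v(\xi,\xi)=u_{\xi\xi\nu}-2\nabla^2u(\xi,L\xi)-\varphi_zu_{\xi\xi}+O(1).
\]
As $\xi$ is an eigenvector, $\nabla^2u(\xi,L\xi)=\Theta L(\xi,\xi)+O(1)$. Also $u_{\xi\nu}=O(1)$. It follows that
\[
(\nabla_\nu T)(\xi,\xi)=u_{\xi\xi\nu}+L(\xi,\xi)v_\nu+O(1)\ge-C\Theta .
\]
Transport $\xi$ in parallel along the normal geodesic. We see that $H$ increases inward if $p$ is fixed large. So $x_0$ is an interior point.

Extend $\xi$ by Lemma 4, and put $\Psi=H(x_0)\eta^{-2}e^{-pd}$. The function
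\[
U(\xi,\xi)+vL(\xi,\xi)+\beta|\xi|^2G-|\xi|^2\Psi
\]
has the local maximum $0$ at $x_0$. By (\ref{L1}) and $|\nabla v|_F^2+|\nabla G|_F^2\le C(\EE+\TT)$, at $x_0$ we have
\[
\LL(vL(\xi,\xi))\ge-C\TT-C\sqrt{\TT\EE},\qquad \LL(|\xi|^2G)\ge\tfrac12\EE-C\TT .
\]
Also $\LL(|\xi|^2\Psi)\le C\eta^{-2}\Psi\TT$. Together with (\ref{kill}) and (\ref{beta}), these give
\[
c|\nabla_\xi du|^2\le C+C\eta^{-2}\Psi .
\]
Since $\Psi(x_0)\le|\nabla_\xi du|+C$, we obtain $H(x_0)\le C$. This proves (\ref{tan}) in $\B_{r_2}$.

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $W$. By (\ref{tan}) and $\nabla v=\nabla_\nu du+O(1)$, we have $\lambda_{n-1}\le C$ and $v_\nu-C\le\lambda_n\le C(1+|\nabla v|)$. Since $\sum F_i\lambda_i>0$, we also have $\sum F_i|\lambda_i|\le C\TT+2F_n\lambda_n$. As $F_n$ is the least eigenvalue of $F^{ij}$, (\ref{L1}) gives
\begin{equation}\label{Lv}
|\LL v|\le C(\TT+F_n\lambda_n)\le C\TT+|\nabla v|_F^2\quad\text{in }\B_{r_2}.
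\end{equation}

\head{Step 3. The double normal derivative.} Fix $y\in\Sigma_{r_3}$ and let $\psi=x_n+|x'-y'|^4$ on $\B_{r/10}(y)$. For small $\epsilon>0$ put $\chi(v)=0$ if $v\le0$, and
\[
\chi(v)=2\epsilon V+\epsilon^2(e^{-V/\epsilon}-1),\qquad V=e^{2v}-1,\qquad\text{if }v>0 .
\]
On the bounded range of positive values of $v$,
\[
\epsilon\le\chi'\le C\epsilon,\qquad\chi''\ge2\chi'+e^{-V/\epsilon},\qquad\chi\le v\chi' .
\]
We claim that $\chi(v)\le\psi$ if $\epsilon$ is small enough. This implies $v_\nu(y)\le1/\epsilon$.

Suppose that $\chi(v)-\psi$ has a positive maximum. For small $\epsilon$ it is attained at an interior point, where $v>0$. Put $\mu=1/\chi'(v)\ge c/\epsilon$. At that point $\nabla v=\mu\nabla\psi$ and $\mu\psi\le v$. From $\LL(\chi(v)-\psi)\le0$ and (\ref{Lv}),
\begin{equation}\label{bar}
(1+\mu e^{-V/\epsilon})|\nabla v|_F^2\le C\TT+\mu\LL\psi .
\end{equation}
In Case (a) this gives $c\mu^2\le C(1+\mu)$, which is impossible for small $\epsilon$.

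In Cases (b) and (c), let $\hat L=L-2b\varphi(g-\nu\otimes\nu)$. Since $u_\nu=\varphi+v$,
\[
\LL d=-F^{ij}\hat L_{ij}+2bv\TT+O(\sqrt\TT\,|\nu|_F).
\]
The eigenvalues of $\hat L$ on $\nu^\perp$ differ by $O(d)$ from $\kappa$ at $(x',0)$. In Case (b), Lemma 1 therefore gives
\[
F^{ij}\hat L_{ij}\ge(\delta-Cd)\TT-C|\nu|_F^2 .
\]
In Case (c) it gives
\[
F^{ij}\hat L_{ij}\ge-(s+Cd)\TT-\frac\Lambda s|\nu|_F^2 ,
\]
and we choose $s=|\nu|_F/\sqrt\TT$. Let $\delta'=\delta$ in Case (b) and $\delta'=0$ in Case (c). The first and second derivatives of $|x'-y'|^4$ are $O(\sqrt\psi)$, so
\[
\LL\psi\le(-\delta'+C\sqrt\psi-2\delta v)\TT+C\sqrt\TT\,|\nabla\psi|_F .
\]
We have $C\mu\sqrt\psi\le C\sqrt{\mu v}\le\delta\mu v+C$ and $C\mu\sqrt\TT|\nabla\psi|_F\le|\nabla v|_F^2+C\TT$. Thus (\ref{bar}) becomes
\[
\mu e^{-V/\epsilon}|\nabla v|_F^2\le(C-\delta'\mu-\delta\mu v)\TT .
\]
In Case (b) this is impossible for small $\epsilon$. In Case (c) it first gives $\mu v\le C$, so that $V\le C\epsilon$. It then gives $\mu^3F_n\le C\TT$. But $\mu-C\le\lambda_n\le C\mu$, $\lambda_{n-1}\le C$ and $F\ge\delta$. For small $\epsilon$ this contradicts (A4$^*$). The claim follows.

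\head{Step 4. Conclusion.} By Lemma 3 and Steps 2 and 3, $\nabla^2u\le Cg$ on $\Sigma_{r_3}$. Maximize $\eta^2(\lambda_{\max}(U)+\beta G)$ on $\B_{r_3}$. A maximum on $\Sigma_{r_3}$ is bounded. At an interior maximum, extend the eigenvector by radial parallel transport and argue as in Step 2, with (\ref{L2}) in place of (\ref{kill}). Hence $\nabla^2u\le Cg$ in $\B_{r/2}$. Since $\tr W>0$ gives $\Delta u\ge-C$, we obtain (\ref{full}).\done

\head{Remark.} For interior gradient estimates in the conformal case, the condition corresponding to (\ref{ab}) was found by Chu, Li and Li \cite{CLL}. It cannot be dropped here. Suppose that $a,b$ are constant, $(a+b,b,\dots,b)\in\partial\Gamma$, and $F$ extends continuously by zero to $\partial\Gamma$. Then $u=jx_1$ solves (\ref{main}) in the flat half space with $f=1$, $\varphi=0$ and $S=s_jg$, for a suitable $0<s_j\le1/F(e)$.

\head{Proof of Theorem 2.} We verify the hypotheses of Case (c). On $\overline\Gamma_k$ the sum of any $n-1$ entries is nonnegative, so $b\le-\delta$ implies (\ref{ab}).

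For the same reason, $\lambda'=(\lambda|n)$ is bounded in the region considered in (A4$^*$). There $\lambda_n\le\sigma_1$ and $\sigma_j\le C\lambda_n$ for large $\lambda_n$. Write $s_j=\sigma_j(\lambda')$. If $l=0$, Lemma 2(a) gives
\[
\frac{F_n}{\TT}\ge\frac{s_{k-1}}{n\sigma_{k-1}}\ge\frac{\sigma_k}{n\sigma_1\sigma_{k-1}}\ge c\lambda_n^{-2}.
\]
Let $l\ge1$. Then $F^{k-l}$ is the product of the ratios $\sigma_j/\sigma_{j-1}$, $l<j\le k$. By Lemma 2(c), each is at most $\sigma_2/\sigma_1\le C$. Hence $\sigma_k/\sigma_{k-1}\ge c$. Moreover
\[
\partial_n\log\frac{\sigma_k}{\sigma_l}\ge\partial_n\log\frac{\sigma_k}{\sigma_{k-1}}=\frac{s_{k-1}^2-s_ks_{k-2}}{\sigma_k\sigma_{k-1}}\ge\frac{s_{k-1}^2}{k\sigma_k\sigma_{k-1}},
\]
while $\sum_i\partial_i\log(\sigma_k/\sigma_l)\le n\sigma_{k-1}/\sigma_k$. So $F_n/\TT\ge c(s_{k-1}/\sigma_{k-1})^2\ge c\lambda_n^{-2}$. This proves (A4$^*$).

Finally let $\mu=\kappa+se\in\Gamma_{k-1}$. By Lemma 1, $\sum\kappa_i\sigma_{k-2}(\mu|i)\ge0$, that is, $s\sum\sigma_{k-2}(\mu|i)\le(k-1)\sigma_{k-1}(\mu)$. Therefore
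\[
k\sigma_k(\mu)=\sigma_1(\mu)\sigma_{k-1}(\mu)-\sum_i\mu_i^2\sigma_{k-2}(\mu|i)\ge-(k-1)\frac{|\mu|^2}s\sigma_{k-1}(\mu).
\]
Thus $\sigma_k(\mu,\Lambda/s)>0$ whenever $\Lambda\ge|\mu|^2$, and then $(\mu,\Lambda/s)\in\Gamma_k$ by Lemma 2(b).\done

\noindent\textbf{Example 1.} Let $n=4$. For $x\ge0$ and small $\epsilon>0$, put $\tau=x+\epsilon$ and
\[
g=dx^2+w(x)^2d\theta^2+g_{S^2},\qquad w''=-(\tfrac12+3\tau)w,\quad w(0)=1,\quad w'(0)=0 .
\]
These metrics converge smoothly as $\epsilon\to0$, and $\{x=0\}$ is totally geodesic. Let $u=u(x)$ with $u(0)=u'(0)=0$, and let $p=u'$. By (\ref{conf}), the eigenvalues of $A_{\tilde g}$ are
\[
\lambda_1=\tau+\frac{w'}wp-\frac{p^2}2,\qquad\lambda_2=\lambda_3=\frac14-\frac\tau2-\frac{p^2}2,\qquad\lambda_4=p'+\frac{p^2}2+\tau .
\]
With $\beta=1/100$, consider either of the equations
\[
\text{(i)}\quad\sigma_1\sigma_4=\beta^2,\qquad\qquad\text{(ii)}\quad\sigma_4=\beta^2\sqrt\epsilon .
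\]
As long as $\tau$ is below a fixed small constant and $p^2\le\tau/2$, we have $\lambda_1\ge\tau/2$ and $\lambda_2\ge1/8$. Each equation then determines $\lambda_4$ as a smooth function of $(x,p)$, with $0<\lambda_4\le12\beta/\sqrt\tau$. Integration gives
\[
|p|\le24\beta\sqrt\tau+\tau^2\le\tfrac12\sqrt\tau .
\]
So the solution exists on an interval independent of $\epsilon$, is bounded in $C^1$, and has $A_{\tilde g}\in\Gamma_4$. Since $\lambda_1(0)=\epsilon$, we have $u''(0)\to\infty$ as $\epsilon\to0$.

In (i) the right side is fixed, and $F=(\sigma_1\sigma_4)^{1/5}$ satisfies (A1)--(A4). In the region considered in (A4$^*$) it even satisfies $\lambda_4^3F_4/\TT\ge c\lambda_1\lambda_4^2\ge c$. So the divergence in (A4$^*$) cannot be weakened to a positive lower bound. Equation (ii) shows that the constant in Theorem 2 must depend on $\inf f$.

Both families contradict \cite[Theorem 1]{HS} at $t=1$. Lemma 5 of that paper would make $\nabla_\nu A_g$ vanish on $T\partial M$ at a given point, by a conformal change with zero normal derivative. On a totally geodesic boundary such changes leave this tensor unchanged, and here it is nonzero.

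\section{Proof of Theorems 3 and 4}

\head{Proof of Theorem 3.} In this proof subscripts denote coordinate derivatives, and Greek indices are tangential. We may assume that $g_{ij}(0)=\delta_{ij}$ and that $L(0)$ is diagonal. Write $\kappa=\kappa(0,z_0)$, and extend all coefficients across $x_n=0$.

\head{Step 1.} We find $\beta\in\partial\Gamma_{k-1}\subset\mathbb R^{n-1}$ such that
\begin{equation}\label{supp}
D\sigma_{k-1}(\beta)\cdot e>0,\qquad D\sigma_{k-1}(\beta)\cdot\kappa<0 .
\end{equation}
Choose a generic $P\in\Gamma_{k-1}$, so that no point of $P+\mathbb R\kappa$ has two zero entries. The ray $P+s\kappa$, $s>0$, leaves $\Gamma_{k-1}$ at a point $\beta$, where $\sigma_{k-1}(\beta)=0$.

If also $\sigma_{k-2}(\beta)=0$, then the $(n-k)$-th derivative of $\prod(z+\beta_i)$ has a multiple zero at $0$. All roots are real, so by Rolle's theorem the polynomial itself has a multiple zero at $0$. This contradicts the choice of $P$, and the first inequality in (\ref{supp}) follows. The functional $D\sigma_{k-1}(\beta)$ is thus nonzero, and it is nonnegative on $\Gamma_{k-1}$. It is therefore positive at $P$. It vanishes at $\beta$, which gives the second inequality.

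\head{Step 2.} Substitute $u=y+x_n\varphi(x',y)$, with a new unknown $y(x)$. The boundary condition becomes $y_n=0$, and
\[
W=\theta D^2y+\mathcal B(x,y,Dy),\qquad\theta=1+x_n\varphi_z,
\]
with $\mathcal B$ smooth. Where $x_n=y_n=0$,
\begin{equation}\label{dB}
\partial\mathcal B_{\alpha\gamma}/\partial y_n=-(L-2b\varphi g)_{\alpha\gamma}.
\end{equation}
We look for $y$ as the partial Legendre transform of a function $w(x',s)$:
\[
x_n=X(x',s):=-w_s,\qquad y=w+sX .
\]
Where $X_s>0$ this gives
\[
y_n=s,\qquad y_\alpha=w_\alpha,\qquad D^2y=D_{x'}^2w+\frac{\zeta\otimes\zeta}{X_s},\qquad\zeta=dx_n-X_\alpha dx_\alpha .
\]
Put $B=\theta D^2_{x'}w+\mathcal B$. Since $\sigma_k$ is affine in rank one directions,
\[
\sigma_k(W)=\sigma_k(B)+\theta\,\sigma_k^{ij}(B)\zeta_i\zeta_j/X_s .
\]
The equation $\sigma_k(W)=f^k$ therefore becomes
\begin{equation}\label{CK}
-w_{ss}=\mathcal G:=\frac{\theta\,\sigma_k^{ij}(B)\zeta_i\zeta_j}{f^k-\sigma_k(B)},
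\end{equation}
and $\mathcal G$ does not involve $w_{ss}$. We prescribe the Cauchy data
\[
w(x',0)=\phi(x')+\tfrac\epsilon2|x'|^2,\qquad w_s(x',0)=0 .
\]
On $s=0$ the numerator of $\mathcal G$ is $q_\epsilon(x'):=\sigma_{k-1}(B')$, where $B'$ is the tangential block of $B$.

Choose a polynomial $\phi$ with $\phi(0)=z_0$, $D\phi(0)=0$, and $B'(0)=\operatorname{diag}\beta$ when $\epsilon=0$. The nonzero constant coefficient operator $\sum_\alpha\sigma_{k-2}(\beta|\alpha)\partial_\alpha^2$ maps the homogeneous polynomials of degree $j+2$ onto those of degree $j$. So we can choose the cubic and then the quartic part of $\phi$ to make $q_0=|x'|^2+O(|x'|^3)$. By (\ref{supp}), $q_\epsilon\ge c(\epsilon+|x'|^2)$ for small $|x'|$ and small $\epsilon\ge0$.

At $(x',s,\epsilon)=0$ we have $\sigma_{k-1}(\beta)=0$, and hence
\[
\sigma_k(B)=\sigma_k(\beta)-\sum_\alpha\sigma_{k-2}(\beta|\alpha)B_{\alpha n}^2\le0
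\]
by Lemma 2. So the denominator in (\ref{CK}) is positive. In the analytic case, the Cauchy--Kovalevskaya theorem gives a solution $w$, analytic in $(x',s,\epsilon)$ near $0$. In the smooth case, (\ref{CK}) determines a formal power series in $s$. Borel's lemma then gives a smooth $w(x',s,\epsilon)$ for which $X_s-\mathcal G$ vanishes to infinite order on $s=0$.

\head{Step 3.} At $(x',s,\epsilon)=0$ the quantities $X_s$, $D_{x'}X_s$, $D_{x'}X$ and $D_{x'}^2X$ all vanish. Thus the only argument of $\mathcal G$ with a nonzero $s$-derivative there is $y_n=s$. The numerator of $\mathcal G$ vanishes at this point, so (\ref{dB}) and (\ref{supp}) give
\[
X_{ss}=-\frac{D\sigma_{k-1}(\beta)\cdot\kappa}{f^k-\sigma_k(B)}>0 .
\]
Consequently $X_s\ge c(\epsilon+s)$ and $X\ge cs^2/2$ for $s,\epsilon\ge0$ in a fixed neighborhood of $0$. For small $\epsilon>0$, the map $(x',s)\mapsto(x',X)$ is then a diffeomorphism onto a set containing a fixed half ball. The resulting functions $u_\epsilon$ are smooth, are bounded in $C^1$, and satisfy the boundary condition. Also $y_{nn}(0)=1/X_s\to\infty$ as $\epsilon\to0$.

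The error in the equation is
\[
\psi_\epsilon=\sigma_k(W)-f^k=(f^k-\sigma_k(B))\,\frac{\mathcal G-X_s}{X_s}.
\]
It is zero in the analytic case. In general, each $x$-derivative introduces only finitely many factors $1/X_s\le C/s$. So every derivative of $\psi_\epsilon$ is $O(s^2)=O(x_n)$, uniformly in $\epsilon$. In particular $\sigma_k(W)\ge c>0$ on a fixed half ball. At the origin the tangential block of $W$ is $\operatorname{diag}\beta+\epsilon I\in\Gamma_{k-1}$. By Lemma 2, $W\in\Gamma_k$ there, and hence on the whole half ball.\done

\head{Proof of Theorem 4.} As in the proof of Theorem 2, (\ref{ab}) holds. So (\ref{tan}) and (\ref{Lv}) hold in $\B_{r_2}$, and $\lambda'=(\lambda_1,\dots,\lambda_{n-1})$ is bounded there. Let $N$ be the largest eigenvalue of $U$, so that $N=\lambda_n+O(1)$. We work where $N\ge N_0$, for a large constant $N_0$. There $N$ is a simple eigenvalue and a $C^2$ function.

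In Steps 1--3 indices refer to an orthonormal eigenbasis $e_1,\dots,e_n$ of $W$ at the point considered, and $\alpha,\gamma<n$. In particular $e_n$ need not equal $\nu$. We multiply $F^{ij},\LL,\TT,\EE,\QQ$ by $kf^{k-1}$, so that $F^{ij}=\partial\sigma_k/\partial W_{ij}$. Put
\[
Q=\sigma_{k-1}(\lambda')=F^{nn},\qquad R=\sigma_k(\lambda'),\qquad Q_\alpha=\sigma_{k-2}(\lambda'|\alpha)>0 .
\]
The second derivative of $\sigma_k$ in a direction $X$ is $\sum_{i\ne j}\sigma_{k-2}(\lambda|ij)(X_{ii}X_{jj}-X_{ij}^2)$. Applying concavity to the diagonal part of $X$, we get
\begin{equation}\label{Qs}
\QQ(X)\ge\Big(-\sum_{i\ne j}\sigma_{k-2}(\lambda|ij)X_{ii}X_{jj}\Big)^++2\sum_\alpha Q_\alpha X_{\alpha n}^2 .
\end{equation}

We need the following bounds, in which $R_\alpha$ and $R_{\alpha\gamma}$ are derivatives with respect to $\lambda'$:
\begin{equation}\label{alg}
\begin{gathered}
c\le\lambda_nQ\le C,\qquad F^{\alpha\alpha}=(N+O(1))Q_\alpha,\\
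|R_\alpha|\le CQ_\alpha,\qquad R_{\alpha\gamma}^2\le CQ_\alpha Q_\gamma .
\end{gathered}
\end{equation}
From $\lambda_nQ+R=f^k$ we get $Q\le C/N$. Then $R\le CQ^{k/(k-1)}\le\frac12\delta^k$, which gives the lower bound for $\lambda_nQ$. By Lemma 2(a), $Q\le CQ_\alpha$. This gives the bounds for $R_\alpha=Q-\lambda_\alpha Q_\alpha$ and $F^{\alpha\alpha}=\lambda_nQ_\alpha+R_\alpha$. Finally, $R_{\alpha\alpha}=0$. For $\alpha\ne\gamma$ let $s_j=\sigma_j(\lambda'|\alpha\gamma)$. Then $R_{\alpha\gamma}=s_{k-2}$, $s_{k-3}\ge0$, and Newton's inequality gives
\[
Q_\alpha Q_\gamma-Qs_{k-3}=s_{k-2}^2-s_{k-1}s_{k-3}\ge\frac{s_{k-2}^2}{k-1}.
\]

We also note that $W_{ij,l}=u_{ijl}+O(N)$ and $N_l=U_{nn,l}$. Hence
\begin{equation}\label{cod}
W_{in,n}=N_i+O(N),\qquad W_{\alpha\alpha,n}=W_{\alpha n,\alpha}+O(N).
\end{equation}
Write $z_i=W_{ii,n}$ and $\DD=\sum_\alpha Q_\alpha z_\alpha^2$.

\head{Step 1.} We show that, for $1/N\le\epsilon\le1$,
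\begin{equation}\label{JN}
\LL N\ge\Big(\frac k{k-1}-C\epsilon\Big)\frac{|\nabla N|_F^2}N+\delta N^2\TT-\frac C\epsilon(\DD+N\TT).
\end{equation}
Extend $e_n$ by radial parallel transport. Then $N\ge U(e_n,e_n)$, with equality at the point. So (\ref{L2}) gives $\LL N\ge\QQ(\nabla_nW)+\delta N^2\TT$.

Let dots denote derivatives of functions of $\lambda$ in the direction $z$. Differentiating the equation gives
\[
\lambda_n\dot Q=-(Qz_n+E),\qquad E=\dot R+O(1).
\]
By (\ref{alg}), $E^2+|\ddot R|\le C(1+\DD)$. The concavity of $Q^{1/(k-1)}$ gives $\ddot Q\le\frac{k-2}{k-1}\dot Q^2/Q$. Therefore
\begin{align*}
-\sum_{i\ne j}\sigma_{k-2}(\lambda|ij)z_iz_j&=-2z_n\dot Q-\lambda_n\ddot Q-\ddot R\\
&\ge\frac1{\lambda_nQ}\Big[2Qz_n(Qz_n+E)-\frac{k-2}{k-1}(Qz_n+E)^2\Big]-\ddot R\\
&\ge\Big(\frac k{k-1}-\epsilon\Big)\frac{F^{nn}z_n^2}{\lambda_n}-\frac C\epsilon(1+\DD).
\end{align*}
Insert this in (\ref{Qs}). By (\ref{cod}), $W_{in,n}^2\ge(1-\epsilon)N_i^2-CN^2/\epsilon$. By (\ref{alg}), $Q_\alpha=(1+O(1/N))F^{\alpha\alpha}/N$. Since $2\ge k/(k-1)$, we obtain (\ref{JN}).

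\head{Step 2.} We find a bounded function $P\ge0$ such that
\begin{equation}\label{JP}
\LL P\ge c\DD+c|\nabla P|_F^2-C\frac{|\nabla N|_F^2}{N^2}-CN\TT .
\end{equation}
Let $T$ now be the restriction of $U+C_0g$ to $\nu^\perp$, with $C_0$ chosen so that $g\le T\le Cg$. Put $P=|T|^2$. Take an orthonormal frame $\tau_1,\dots,\tau_{n-1}$ of $\nu^\perp$, with bounded first and second derivatives, that diagonalizes $T$ at the point. Regard the components $T_{pq}$ as functions, and let $I=\sum|\nabla T_{pq}|_F^2$. Then
\[
\LL P=2\sum_pT_{pp}\LL T_{pp}+2I,\qquad|\nabla P|_F^2\le CI .
\]
Let $\xi$ be the extension of the vector $\tau_p$ given by Lemma 4. Expanding $\xi$ in the frame shows that
\[
\LL T_{pp}=\LL(U(\xi,\xi))+O(\TT+\sqrt{\TT I}).
\]
Now use (\ref{kill}) and (\ref{Qs}), with $[\Omega,W]=O(N)$ and $Q_\alpha N^2\le CN\TT$. We obtain
\begin{equation}\label{JP2}
\LL P\ge\sum_{p,\alpha}Q_\alpha(\nabla_{\tau_p}W)_{\alpha n}^2+I-CN\TT .
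\end{equation}

We have $W\ge\lambda_ne_n\otimes e_n-Cg$, while $W\le Cg$ on $\nu^\perp$. Hence $\sum_\alpha\nu_\alpha^2=1-\nu_n^2\le C/N$. The vector $e_\alpha-(\nu_\alpha/\nu_n)e_n$ lies in $\nu^\perp$ and is bounded. So (\ref{cod}) gives
\[
z_\alpha^2\le C\sum_p(\nabla_{\tau_p}W)_{\alpha n}^2+C\frac{N_\alpha^2}N+CN^2 .
\]
Multiply by $Q_\alpha\le CF^{\alpha\alpha}/N$ and sum. With (\ref{JP2}) this proves (\ref{JP}).

\head{Step 3.} Let $Z=\sqrt N+P$ and $q=2/(k-1)$. In (\ref{JN}) take $\epsilon=C_1/\sqrt N$. If $C_1$ is large, the term $c\DD$ in (\ref{JP}) absorbs the term in $\DD$ coming from $\LL N/(2\sqrt N)$. For large $N_0$ we get
\[
\LL Z\ge\Big(\frac{1+q}Z-\frac C{Z^2}\Big)|\nabla\sqrt N|_F^2+c|\nabla P|_F^2+cZ^3\TT .
\]
Use $|\nabla\sqrt N|_F^2\ge(1-\vartheta)|\nabla Z|_F^2-\vartheta^{-1}|\nabla P|_F^2$ with $\vartheta=(1+q)/(cZ)$. This gives the Jacobi inequality
\[
\LL Z\ge\Big(\frac{1+q}Z-\frac{C_2}{Z^2}\Big)|\nabla Z|_F^2+cZ^3\TT .
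\]
Define
\[
Y=\int_Z^\infty s^{-1-q}e^{-C_2/s}\,ds ,
\]
which is comparable to $N^{-1/(k-1)}$. The gradient terms cancel in $\LL Y$. Since $q\le2$,
\begin{equation}\label{super}
\LL Y\le-cZ^{2-q}\TT\le-c\TT\qquad\text{where }N\ge N_0 .
\end{equation}

\head{Step 4.} As $\nabla^2u\ge-Cg$, we have $v_\nu\ge-C_3$. Thus $\bar v=v+C_3d$ is nonnegative in $\B_{r_2}$ and vanishes on $\Sigma_{r_2}$. By (\ref{Lv}) and (\ref{alg}), $|\LL\bar v|\le C\TT$. Choose $\zeta\ge0$ with bounded $C^2$ norm such that $\zeta=0$ on $\B_{r_3}$ and $\zeta\ge\bar v$ on $|x|=r_2$.

Consider $\epsilon(\bar v-\zeta)-Y$ on $\{N\ge N_0\}\cap\B_{r_2}$, for a small constant $\epsilon>0$. It is negative on $\Sigma_{r_2}$, on $|x|=r_2$, and where $N=N_0$. By (\ref{super}) it has no interior maximum. So it is negative throughout, and we conclude that
\[
\bar v^{\,k-1}(1+|\nabla^2u|)\le C\qquad\text{in }\B_{r_3}.
\]
Thus $\bar v^{\,k}$ has bounded gradient. It follows that $\bar v$, and with it $u_\nu$, is bounded in $C^{1/k}$.

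It remains to treat the tangential coordinate derivatives $\partial_\alpha u$. They are uniformly Lipschitz in $x'$, by (\ref{tan}) and $\nabla^2u\ge-Cg$. Comparing them with difference quotients of step $\ell$ gives
\[
|\partial_\alpha u(x',s)-\partial_\alpha u(x',s')|\le C\ell+C|s-s'|/\ell .
\]
The choice $\ell=c|s-s'|^{1/2}$ bounds them in $C^{1/2}(\B_{r/2})$. Since $k\ge2$, the proof is complete.\done

\noindent\textbf{Example 2.} We use radial solutions, as in \cite{LN1,LN2}. On the cylinder $g=dx^2+g_{S^{n-1}}$, $x\ge0$, consider
\[
F(A_{\tilde g})=e^{-2u},\qquad u=u(x),\quad u(0)=\epsilon,\quad u'(0)=-e^{-\epsilon}.
\]
The boundary has mean curvature $\tilde h=-1$. With $s=1+u'$ and $\mu=s-s^2/2$, the eigenvalues of $A_{\tilde g}$ are $(\mu,\dots,\mu,s'-\mu)$. Take either $F=\sigma_k^{1/k}$ on $\Gamma_k$, or
\[
F=F_*:=\frac{\sigma_2}{\sigma_1}\log\Big(1+\frac{\sigma_1^2}{\sigma_2}\Big)\quad\text{on }\Gamma_2 .
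\]
The function $p\log(1+q/p)$ is concave, homogeneous and increasing in $p,q>0$. Hence $F_*$ satisfies (A1)--(A3), and it vanishes on $\partial\Gamma_2$.

In both cases, for $|u|\le1$ and $0<s\le s_0$ with $s_0$ small, the equation determines $s'$ as a smooth positive function of $(s,u)$. This function is bounded for $s_0/2\le s\le s_0$. So the solutions exist on a fixed interval, with $s\le s_0$, and $s(0)\to0$ as $\epsilon\to0$.

For $\sigma_k^{1/k}$ we have $s'\ge cs^{-m}$ with $m=k-1$. For $F_*$ the same holds for every positive integer $m$, because $p=\sigma_2/\sigma_1\le(n-1)\mu$ and $\sigma_1=p(e^{F_*/p}-1)$. Integration gives $s(x)\ge cx^{1/(m+1)}$, so $u'$ is unbounded in $C^\alpha$ for $\alpha>1/(m+1)$. Thus the exponent in Theorem 4 is optimal, and $F_*$ admits no boundary $C^{1,\alpha}$ estimate for any $\alpha>0$.

\end{document}
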